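\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Riesz bases in radial Fock spaces]{Complete interpolating sequences and Riesz bases in Fock spaces with arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the complete interpolating sequences of the Fock space $\F^p$ with an arbitrary radial weight, for all $0<p\le\infty$, and we determine the weights for which such sequences exist. For $p=2$ they correspond to the Riesz bases of normalized reproducing kernels. No regularity of the weight is assumed. For $1<p<\infty$ the description consists of separation, a Muckenhoupt condition on circular arcs, and an Avdonin type condition on the moduli. It can be fulfilled exactly when the norm is equivalent to an integral over a finite union of lacunary families of circles. For a subharmonic weight and any $p$, complete interpolating sequences exist if and only if the Riesz measure of the dyadic annuli is bounded.
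\end{abstract}

\maketitle

\section{Introduction and main results.}

The classical Fock space has no Riesz basis of normalized reproducing kernels \cite{S}, and the same is true for large classes of regular weights \cite{MMO,BDK}. Borichev and Lyubarskii \cite{BL} found that such bases do exist for the weights $(\log^+r)^\beta$, $1<\beta\le2$. For the borderline weight $\varphi(r)=\alpha(\log^+r)^2$, Baranov, Dumont, Hartmann and Kellay \cite[Theorem 1.1]{BDHK} described all of them by a condition of Avdonin type \cite{Av}. Their theorem was extended to other exponents $p$ by Omari \cite{O} and Mironov \cite{Mi}. Kellay and Omari \cite{KO1,KO2} considered regular weights of slower growth (see, however, Example \ref{exKO}). Closely related results on discrete Hilbert transforms are due to Belov, Mengestie and Seip \cite{BMS}.

For general radial weights, even the existence question has received only partial answers. Put $\psi(t)=\varphi(e^t)$. Baranov, Belov and Borichev \cite{BBB} proved that there is no basis if $\psi''$ increases to infinity, and that there is one if $\psi''$ is nonincreasing and regular. They also constructed irregular weights with a basis made of regular polygons with more and more vertices. Isaev and Yulmukhametov showed that the growth of the weight does not decide the question \cite{IY1}. They obtained necessary conditions and separate sufficient conditions in terms of the norms of monomials \cite{IY2,IY3}, and a criterion for regular weights \cite{IY4}; see also \cite{ILY}.

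In this paper we solve both the description problem and the existence problem for every radial weight and every $0<p\le\infty$.

\subsection{Definition of radial Fock spaces}
For $0<p<\infty$, let $\mu$ be a positive rotation invariant measure on $\C$ with unbounded support and finite moments. The main example is $d\mu=e^{-p\varphi}dm$, where $\varphi$ is radial and $m$ is area measure. The space $\F^p$ consists of the entire functions with
\[
\|f\|^p=\int_\C|f|^p\,d\mu<\infty .
\]
For $p=\infty$ we put $\|f\|=\sup|f|e^{-\varphi}$, where $\varphi$ is any real radial function for which all polynomials have finite norm.

Let $K(z)=\sup\{|f(z)|:\|f\|\le1\}$. A set $\Lambda\subset\C$ is a \emph{complete interpolating sequence} for $\F^p$ if the map $f\mapsto(f(\lambda)/K(\lambda))_{\lambda\in\Lambda}$ is an isomorphism of $\F^p$ onto $\ell^p(\Lambda)$. For $p=2$ this means that the normalized reproducing kernels at the points of $\Lambda$ form a Riesz basis.

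Our conditions are expressed through the norms of monomials. Put
\[
w_n=\|z^n\|,\qquad r_n=w_n/w_{n-1}\quad(n\ge1),\qquad \nu(r)=\#\{n\ge1:r_n\le r\}.
\]
The sequence $(r_n)$ is nondecreasing by the Cauchy--Schwarz inequality, and it tends to infinity. Define
\[
M(r)=\max_{n\ge0}\frac{r^n}{w_n}=\frac{r^{\nu(r)}}{w_{\nu(r)}},\qquad
\sigma(r)=\frac1{M(r)}\sum_{n\ge0}\frac{r^n}{w_n},\qquad
\rho(r)=\frac{1+r}{\sigma(r)},
\]
and regard $\nu,M,\sigma,\rho$ also as radial functions on $\C$. For $p<\infty$ put
\[
\kappa(r,R)=\int_{r\le|z|<R}M^p\,d\mu .
\]
A set $\Lambda$ is \emph{$\rho$-separated} if there is $c>0$ such that $|\lambda-\lambda'|\ge c\rho(\lambda)$ for all distinct $\lambda,\lambda'\in\Lambda$. We write
\[
n_\Lambda(r)=\#\{\lambda\in\Lambda:|\lambda|\le r\},\qquad
d_\Lambda(z)=\min\big(1,\dist(z,\Lambda)/\rho(z)\big),\qquad \T_s=\{|z|=s\}.
\]
A sequence of positive numbers tending to infinity is \emph{sparse} if the number of its terms in $[r,2r]$ is bounded uniformly in $r$. Equivalently, it is a finite union of lacunary sequences.

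\subsection{Description of complete interpolating sequences}

\begin{thm}\label{main}
Let $1<p<\infty$ and $1/p+1/q=1$. A set $\Lambda$ is a complete interpolating sequence for $\F^p$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $\Lambda$ is $\rho$-separated.
\item[(b)] There is an entire function $F$ with simple zeros and zero set $\Lambda$ such that $V=|F|/(Md_\Lambda)$ satisfies
\[
\|V\|_{L^p(I)}\,\|V^{-1}\|_{L^q(I')}\le C\diam(I\cup I')
\]
for all arcs $I\subset\T_s$, $I'\subset\T_{s'}$ with $1/2\le s/s'\le2$. The norms are taken with respect to arc length.
\item[(c)] There are $\eps>0$ and $C$ such that, for $1\le r<R$,
\[
\Big|\int_r^R\Big(n_\Lambda(t)-\nu(t)-\frac12\Big)\frac{dt}t\Big|\le\frac12\log\frac Rr-\eps\,\kappa(r,R)+C .
\]
\end{enumerate}
\end{thm}

The function $F$ is unique up to a constant factor and is a principal value of $\prod(1-z/\lambda)$; see Remark \ref{product}. Condition (b) is modelled on the theorems of Pavlov \cite{P} and Lyubarskii and Seip \cite{LS} for Paley--Wiener spaces. It does not follow from (a) and (c) (Example \ref{exbig}). Condition (c) involves only the moduli of the points.

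\subsection{Small Fock spaces}
We call $\F^p$ \emph{small} if $(r_n)$ is sparse. In this case the Muckenhoupt condition disappears, and one statement covers all exponents.

\begin{thm}\label{small}
Let $0<p\le\infty$, let $\F^p$ be small, and let $\Lambda=\{\lambda_n\}_{n\ge0}$ with $|\lambda_n|\le|\lambda_{n+1}|$. For $n\ge1$ write
\[
\gamma_n=\sqrt{r_nr_{n+1}},\qquad h_n=\tfrac12\log(r_{n+1}/r_n),\qquad|\lambda_n|=\gamma_ne^{\delta_n}.
\]
Then $\Lambda$ is a complete interpolating sequence for $\F^p$ if and only if
\begin{enumerate}
\item[(a)] there is $c>0$ such that $|\lambda_n-\lambda_k|\ge c(1+|\lambda_n|)$ for $n\ne k$;
\item[(b)] $\sup_n(|\delta_n|-h_n)<\infty$;
\item[(c)] for some $N\ge1$,
\[
\limsup_{n\to\infty}\Big(\Big|\sum_{k=n+1}^{n+N}\delta_k\Big|-\sum_{k=n+1}^{n+N}h_k\Big)<0 .
\]
\end{enumerate}
\end{thm}

For $\varphi=\alpha(\log^+r)^2$ we have $h_n\to1/(4\alpha)$, and we recover the descriptions in \cite{BDHK,O,Mi} for this weight (Example \ref{exlog}).

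\subsection{Existence criteria}

\begin{thm}\label{exist}
For $1<p<\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\F^p$ has a complete interpolating sequence.
\item[(ii)] $\displaystyle\sup_{r\ge1}\int_{r\le|z|<2r}\max_{n\ge0}\frac{|z|^{np}}{\|z^n\|^p}\,d\mu(z)<\infty$.
\item[(iii)] There are a sparse sequence $(R_k)$ and numbers $c_k>0$ such that, for all entire $f$,
\[
\|f\|^p\asymp\sum_kc_k\int_{\T_{R_k}}|f|^p\,|dz| .
\]
\end{enumerate}
For $0<p\le1$ and for $p=\infty$, the space $\F^p$ has a complete interpolating sequence if and only if it is small.
\end{thm}

\begin{cor}\label{subh}
Let $0<p\le\infty$, and let $\varphi$ be a real-valued radial subharmonic function with $\log|z|=o(\varphi(z))$ at infinity. The space of entire $f$ with $fe^{-\varphi}\in L^p(dm)$ has a complete interpolating sequence if and only if
\begin{equation}\label{riesz}
\sup_{r\ge1}\ \Delta\varphi\big(\{r\le|z|<2r\}\big)<\infty .
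\end{equation}
In this case the space is small, so that Theorem \ref{small} applies.
\end{cor}

For $p=2$, existence under conditions of the smallness type is already found in \cite{IY2,IY3}. To our knowledge, the criteria without regularity assumptions and the descriptions in this generality are new.

The results also cover every Hilbert space of entire functions with a norm of the form $\|\sum a_nz^n\|^2=\sum|a_n|^2w_n^2$, where $w_n>0$ and $w_n^{1/n}\to\infty$. Indeed, if $\Lambda$ gives a Riesz basis, then $w_n^2\asymp\sum_\lambda|\lambda|^{2n}K(\lambda)^{-2}$. The space is then $\F^2$ for the rotation average of the measure $\sum K(\lambda)^{-2}\delta_\lambda$. Nonradial weights are not treated here.

Section \ref{sec2} replaces regularity assumptions by estimates that hold for all radial weights. Theorem \ref{main} is proved in Section \ref{sec3}. The obstruction to existence comes from the two-weight inequality \eqref{comm}, tested against the full norm of the space. Theorem \ref{small} is proved in Section \ref{sec4}, the existence results in Section \ref{sec5}, and Section \ref{sec6} contains examples.

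We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the space and on $\Lambda$, and $A\asymp B$ for a two-sided estimate. A function is \emph{essentially constant} on a set if its values there are comparable in this sense. The mean of order $t$ of $|f|$ over an arc $I$ is $\langle f\rangle_{I,t}$, where $t=0$ gives the geometric mean. We put $[f]_r=\langle f\rangle_{\T_r,p}$.

\section{Preliminary results}\label{sec2}

In this section $0<p\le\infty$. A dilation affects none of our statements, so we assume throughout that $r_1\ge4$.

\subsection{The maximal term}
Put $u_n(r)=r^n/(w_nM(r))$ and $r_0=0$. The sequence $(u_n(r))_n$ is log-concave, with maximum $1$ and sum $\sigma(r)$. The function $u_n$ increases up to $r_n$, equals $1$ on $[r_n,r_{n+1}]$, and then decreases to $0$. For $n<n'$ the ratio $u_{n'}/u_n$ is increasing.

\begin{lem}\label{local}
Let $\eps_0=1/100$.
\begin{enumerate}
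\item[(i)] On the closed disc $\overline D(a,\eps_0\rho(a))$ we have $\rho\asymp\rho(a)$ and $M\asymp|E_a|$, where $E_a(z)=z^{\nu(a)}/w_{\nu(a)}$ has no zeros in this disc. Consequently, $\rho(z)\lesssim\rho(a)+|z-a|$ for all $z,a\in\C$.
\item[(ii)] For $0<h\le1$ put
\[
\Theta(r,h)=\log\frac{M(re^h)M(re^{-h})}{M(r)^2}=\sum_{n\ge1}\big(h-|\log(r_n/r)|\big)_+ .
\]
Then $\sigma(r)\lesssim e^{\Theta(r,h)}/h$. Also, $\Theta(r,h)\le\log4$ if $h\le1/(10\sigma(r))$. In particular, $\F^p$ is small if and only if $\sigma$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $r$, and write $\nu,\sigma,u_n$ for the values at $r$. Let $N$ be the number of indices with $u_n\ge1/2$. Log-concavity gives $u_n\le2\cdot2^{-|n-\nu|/N}$, so
\begin{equation}\label{Nsigma}
N/2\le\sigma\lesssim N .
\end{equation}
For $|t|\le1/(10\sigma)$ it follows that $u_ne^{(n-\nu)t}\le2e^{-|n-\nu|/(5\sigma)}$. Hence
\[
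1\le\frac{M(re^t)}{M(r)e^{\nu t}}\le2,\qquad S(t):=\sum_nu_ne^{(n-\nu)t}\lesssim\sigma .
\]
Since $S(t)S(-t)\ge\sigma^2$, we get $\sigma(re^t)\asymp S(t)\asymp\sigma$. This proves the bound for $\Theta$ and the first assertion of (i) for $|a|\ge1$. For $|a|\le1$ that assertion is clear, since $\nu=0$ and $\sigma\le2$ on $[0,2]$. If $|z-a|\le\eps_0\rho(z)$, then $\rho(z)\asymp\rho(a)$; otherwise $\rho(z)\le|z-a|/\eps_0$. This completes (i).

For any $h$, the two numbers $M(re^{\pm h})/(M(r)e^{\pm\nu h})$ are at least $1$, and their product is $e^{\Theta(r,h)}$. Thus $u_n\le e^{\Theta(r,h)}e^{-|n-\nu|h}$, and it remains to sum over $n$.
\end{proof}

We next select radii between which $M$ behaves like a monomial. Similar selections appear in the work of Lusky \cite{Lu}. Put $n_0=0$ and $s_{-1}=0$. Given $n_k$, define $s_k>r_{n_k+1}$ by $u_{n_k}(s_k)=1/2$, and let $n_{k+1}$ be the largest $n$ with $u_n(s_k)\ge1/2$. Then
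\begin{equation}\label{order}
n_k<\nu(s_k)\le n_{k+1},\qquad s_{k-1}<r_{n_k+1}<s_k .
\end{equation}
We write
\[
\Omega_k=\{s_{k-1}\le|z|<s_k\},\qquad\kappa^*(r,R)=\#\{k\ge0:r\le s_k<R\}.
\]

\begin{lem}\label{skel}
\begin{enumerate}
\item[(i)] $u_{n_k}\ge1/2$ on $[s_{k-1},s_k]$.
\item[(ii)] If $n_j\le n\le n_{j+1}$, then $u_n(s_j)\ge1/2$, and $u_n\le4\cdot2^{-|j-k|}$ on $[s_{k-1},s_k]$ for every $k$.
\item[(iii)] If $p<\infty$, then $\kappa(r,R)+1\asymp\kappa^*(r,R)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the unimodality of $u_{n_k}$, and the first claim in (ii) from log-concavity. Let $k\ge1$ and $a=r_{n_k+1}$, so that $u_{n_k}(a)=u_{n_k+1}(a)=1$. If $n\le n_{k-1}$, then $u_n$ is nonincreasing on $[s_{k-1},\infty)$, and
\[
u_n(s_k)\le u_n(a)\,u_{n_k}(s_k)\le\tfrac12u_n(s_{k-1}).
\]
If $n\ge n_{k+1}$, then $u_n$ is nondecreasing on $[0,s_k]$, and
\[
u_n(s_{k-1})\le u_n(a)\,u_{n_k+1}(s_{k-1})\le\tfrac12u_n(s_k).
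\]
Iterating these inequalities gives (ii).

Let $p<\infty$. Since $\int u_n^pM^pd\mu=1$, part (i) gives
\begin{equation}\label{kup}
\int_{\Omega_k}M^p\,d\mu\le2^p .
\end{equation}
By (ii) and \eqref{kup}, there is $L=L(p)$ such that the set $B_j=\bigcup_{|k-j|\le L}\Omega_k$ satisfies
\begin{equation}\label{klow}
\int_{B_j}u_n^pM^p\,d\mu\ge\frac12,\qquad n_j\le n\le n_{j+1}.
\end{equation}
As $u_n\le1$, (iii) follows from \eqref{kup} and \eqref{klow}.
\end{proof}

\subsection{An equivalent norm}
We use Hardy's theorem \cite[Chapter 1]{D}: for an entire $f\not\equiv0$, $\log[f]_s$ is a nondecreasing convex function of $\log s$. The next lemma is in the spirit of a theorem of Erd\H os and K\H ov\'ari \cite{EK} on the maximum modulus.

\begin{lem}\label{slope}
There is $c=c(p)>0$ with the following property. For every entire $f$ and every $r>0$ there is an integer $n\ge0$ such that $[f]_s\ge c\,[f]_r(s/r)^n$ for all $s>0$.
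\end{lem}

\begin{proof}
We may assume that $r=1$ and $[f]_1=1$. Let $x\ge0$ be the slope at $s=1$ of a supporting line of $\log[f]_s$, in the variable $\log s$. Put $n=\lfloor x\rfloor$ and $g=f/z^n$. Then $[g]_s\ge\min(1,s)$.

Suppose that neither $n$ nor $n+1$ works for some $c<1/4$. Then $[g]_a<c$ and $[g/z]_b<c$ for some $a,b$, and necessarily $a<c$ and $b>1/c$. The slope of $\log[g]_s$ is at most $1$ for $s<1$, and that of $\log[g/z]_s$ is at least $-1$ for $s>1$. Hence $[g]_s\le4c$ on $[a,4a]$, and $[g/z]_s\le4c$ on $[b/4,b]$. By subharmonicity, $|g|\lesssim c$ on $\T_{2a}$ and $|g/z|\lesssim c$ on $\T_{b/2}$. The Laurent coefficients of $g$ therefore satisfy $|g_j|\lesssim c\,2^{-|j|}$. This gives $1=[g]_1\lesssim c$, which is false for small $c$.
\end{proof}

\begin{prop}\label{norm}
For all entire $f$ and all $a\in\C$:
\begin{enumerate}
\item[(i)] $[f]_r\lesssim M(r)\|f\|$ for every $r$;
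\item[(ii)] $\|f\|\asymp\big\|\big([f]_{s_k}/M(s_k)\big)_{k\ge0}\big\|_{\ell^p}$;
\item[(iii)] $K(a)\asymp\sigma(a)^{1/p}M(a)$;
\item[(iv)] if $\sigma(a)$ is large enough, there is a polynomial $f_a$ with $f_a(a)=1$ and $\|f_a\|\lesssim1/K(a)$ that has a zero at distance $\lesssim\rho(a)$ from $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g(r)=[f]_r/M(r)$. With $n$ from Lemma \ref{slope} we have $\|f\|\ge c[f]_rw_n/r^n\ge cg(r)$, which is (i).

By Hardy's theorem and Lemma \ref{skel}(i),
\begin{equation}\label{conv}
g\le2\max\big(g(s_{k-1}),g(s_k)\big)\quad\text{on }[s_{k-1},s_k],\ k\ge1,
\end{equation}
and $g\le2g(s_0)$ on $[0,s_0]$. For $p=\infty$, (ii) follows from this, from (i), and from $e^{-\varphi}\le1/M$. For $p<\infty$, the upper bound for $\|f\|$ follows from \eqref{kup}. For the lower bound, apply Lemma \ref{slope} with $r=s_k$. It gives $n$ such that $g(s_k)u_n(s)\lesssim u_n(s_k)g(s)$ for all $s$. If $n_j\le n\le n_{j+1}$, then \eqref{klow} and Lemma \ref{skel}(ii) give
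\[
g(s_k)^p\lesssim2^{-p|j-k|}\int_{B_j}|f|^p\,d\mu .
\]
We bound the right-hand side by its sum over all $j$, and then sum over $k$. This proves (ii).

For $p<\infty$, the sub-mean value inequality for $|f/E_a|^p$ and (i) give
\[
\frac{|f(a)|^p}{M(a)^p}\lesssim\frac1{\rho(a)^2}\int_{D(a,\eps_0\rho(a))}\frac{|f|^p}{M^p}\,dm\lesssim\sigma(a)\|f\|^p .
\]
For $p=\infty$ the upper bound in (iii) is (i). For the lower bound we may assume $a\ne0$. Let $\alpha\le n\le\beta$ be the range where $u_n(|a|)\ge1/2$. Fix an integer $l\ge1$ with $lp>1$, and put $N=\lceil(\beta-\alpha+1)/l\rceil$, so that $N\asymp\sigma(a)$ by \eqref{Nsigma}. The polynomial
\[
f_a(z)=\Big(\frac za\Big)^\alpha\Big(\frac1N\sum_{j=0}^{N-1}\Big(\frac za\Big)^j\Big)^l
\]
contains only powers between $\alpha$ and $\beta$, and $[f_a]_{|a|}\lesssim N^{-1/p}$. Thus
\[
[f_a]_s\lesssim N^{-1/p}\max\big((s/|a|)^\alpha,(s/|a|)^\beta\big),
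\]
and so $\|f_a\|\lesssim\sigma(a)^{-1/p}/M(a)$. This proves (iii). If $N\ge2$, then $f_a$ vanishes at $ae^{2\pi i/N}$, which proves (iv).
\end{proof}

\subsection{$\rho$-separated sequences}
Let $\Lambda$ be $\rho$-separated. Put
\[
Q(r)=\exp\int_1^r\big(n_\Lambda(t)-\nu(t)\big)\frac{dt}t\quad(r\ge1),\qquad Q(r)=1\quad(r\le1).
\]
Let $F$ be an entire function with simple zeros and zero set $\Lambda$. The function $V=|F|/(Md_\Lambda)$ extends to a positive continuous function on $\C$, with $V(\lambda)=|F'(\lambda)|\rho(\lambda)/M(\lambda)$. Jensen's formula gives
\begin{equation}\label{jensen}
\langle F\rangle_{\T_s,0}\asymp M(s)Q(s),\qquad s\ge1 .
\end{equation}

\begin{lem}\label{sep}
Let $s\ge1$, and let $I\subset\T_s$ be an arc of length $|I|\gtrsim\rho(s)$. The number of points of $\Lambda$ within distance $\eps_0\rho(s)$ of $I$ is $\lesssim|I|/\rho(s)$. Moreover,
\[
|\{z\in I:d_\Lambda(z)<t\}|\lesssim t|I|,\qquad\int_I|\log d_\Lambda|\,|dz|\lesssim|I| .
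\]
In particular, $\langle V\rangle_{\T_s,0}\asymp Q(s)$.
\end{lem}

\begin{proof}
The points in question satisfy $\rho(\lambda)\asymp\rho(s)$, so a comparison of areas bounds their number. For $t\le\eps_0$, each of them contributes a length $\lesssim t\rho(s)$ to the set $\{d_\Lambda<t\}$. The other claims follow, the last one by \eqref{jensen}.
\end{proof}

\begin{lem}\label{prod}
Let $(|a_k|)$ be sparse, and let $N_k\asymp\sigma(a_k)$ be positive integers. Suppose that the zeros of $F(z)=\prod_k(1-(z/a_k)^{N_k})$ are simple and form a $\rho$-separated set $\Lambda$. Then $V(z)\asymp Q(|z|)$. The same is true if a factor $z$ is included.
\end{lem}

\begin{proof}
Let $|z|\ge1$ and $\zeta_k=(z/a_k)^{N_k}$. We have
\[
\frac{|F(z)|}{M(z)Q(|z|)}\asymp\prod_k\frac{|1-\zeta_k|}{\max(1,|\zeta_k|)} .
\]
By sparseness, the factors with $|a_k|\notin[|z|/2,2|z|]$ have product $\asymp1$, and the number of the other factors is bounded. Let $\Lambda_k$ be the zero set of $1-\zeta_k$. Each remaining factor is comparable to $\min(1,N_k\dist(z,\Lambda_k)/|a_k|)$. By Lemma \ref{local}(i), this is comparable to $\min(1,\dist(z,\Lambda_k)/\rho(z))$. By separation, at most one of these factors is small. Hence the product is $\asymp d_\Lambda(z)$.
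\end{proof}

\subsection{An embedding theorem}
For $g\in L^1(\T_s)$ and $z\notin\T_s$ put
\[
\mathcal Pg(z)=\frac1{2\pi s}\int_{\T_s}\frac{|s^2-|z|^2|}{|\zeta-z|^2}\,g(\zeta)\,|d\zeta|,\qquad
\mathcal Cg(z)=\int_{\T_s}\frac{g(\zeta)\,|d\zeta|}{\zeta-z}.
\]

\begin{lem}\label{carl}
Let $1<t<\infty$, and let $v$ be a Muckenhoupt $A_t$ weight on $\T_s$. Let $\tau$ be a positive measure on $\C\setminus\T_s$ such that
\[
\tau(\C\setminus\T_s)\le\int_{\T_s}v\,|dz|,\qquad
\tau(D(a,\ell))\le\int_{\T_s\cap D(a,\ell)}v\,|dz|\quad(a\in\T_s,\ \ell\le s/100).
\]
Then $\int(|\mathcal Pg|^t+|\mathcal Cg|^t)\,d\tau\le C\int_{\T_s}|g|^tv\,|dz|$, where $C$ depends only on $t$ and on the $A_t$ constant of $v$.
\end{lem}

This is the standard weighted form of Carleson's embedding theorem; see \cite[Chapters I, II and VI]{G}. Indeed, on either side of the circle the nontangential maximal functions of $\mathcal Pg$ and $\mathcal Cg$ are bounded in $L^t(v)$, by the theorems of Muckenhoupt and of Hunt, Muckenhoupt and Wheeden. Carleson's covering argument then applies to the doubling measure $v\,|dz|$.

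\section{Proof of the result on complete interpolating sequences}\label{sec3}

By Lemma \ref{skel}(iii), condition (c) of Theorem \ref{main} is equivalent to the existence of $\eps>0$ such that
\begin{equation}\label{cstar}
e^{\eps\kappa^*(r,R)}\lesssim\frac{Q(R)}{Q(r)}\lesssim e^{-\eps\kappa^*(r,R)}\,\frac Rr,\qquad1\le r<R .
\end{equation}
In both directions we use the notation
\[
b_\lambda=\frac{K(\lambda)}{|F'(\lambda)|},\qquad
f_c(z)=F(z)\sum_\lambda\frac{c_\lambda b_\lambda}{z-\lambda},\qquad
D_\lambda=D(\lambda,\eta\rho(\lambda)).
\]
Here $c=(c_\lambda)$ is finitely supported, and $f_c(\lambda)/K(\lambda)$ equals $c_\lambda$ up to a fixed unimodular factor. The constant $\eta>0$ will be small. In particular, once separation is known, the closed discs $\overline{D}_\lambda$ are disjoint, and on $\overline{D}_\lambda$ the nearest point of $\Lambda$ is $\lambda$.

\medskip
\noindent``$\Longleftarrow$'': Assume (a), (b) and \eqref{cstar}.

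\smallskip
\emph{Step 1: consequences of \eqref{cstar}.} This step does not use (b) and is valid for all $0<p\le\infty$. Comparing the two sides of \eqref{cstar}, we see that $(s_k)$ is sparse. Also, $Q$ is essentially constant on each interval $[r,2r]$, and
\begin{equation}\label{decay}
\frac{Q(s_k)}{Q(r)}\cdot\frac{1+r}{s_k+r}\lesssim e^{-\eps|j-k|},\qquad s_{j-1}\le r\le s_j .
\end{equation}
If $k\ge1$ and $[r,2r]\subset[s_{k-1},s_k]$, then Lemma \ref{skel}(i) gives $\int_r^{2r}(n_\Lambda(t)-n_k)\,dt/t=O(1)$. When $s_k\ge4s_{k-1}$, it follows that $n_\Lambda(2s_{k-1})\ge n_k-C$ and $n_\Lambda(s_k/2)\le n_k+C$. Therefore
\begin{equation}\label{gap}
\#\{\lambda\in\Lambda:2s_{k-1}<|\lambda|\le s_k/2\}\lesssim1 .
\end{equation}

Suppose that $f=FS\in\F^p$ with $S$ entire. By Proposition \ref{norm}(i) and \eqref{jensen},
\[
\langle S\rangle_{\T_r,0}\lesssim1/Q(r)\to0,\qquad r\to\infty .
\]
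Hence $S\equiv0$, and $\Lambda$ is a uniqueness set.

\smallskip
\emph{Step 2: consequences of (b).} Let $I,I'$ be as in (b), with $|I|\asymp|I'|\asymp\diam(I\cup I')$. Then (b) says that $\langle V\rangle_{I,p}\lesssim\langle V\rangle_{I',-q}$, and similarly with the arcs interchanged. Since means increase with their order,
\begin{equation}\label{means}
\langle V\rangle_{I,t}\asymp\langle V\rangle_{I',t'},\qquad-q\le t,t'\le p .
\end{equation}
In particular, $V^{-q}$ is an $A_q$ weight on $\T_s$, uniformly in $s$. By Lemma \ref{sep}, $\langle V\rangle_{\T_s,t}\asymp Q(s)$ for $s\ge1$ and $-q\le t\le p$.

We claim that, for small $\eta$,
\begin{equation}\label{flat}
V\asymp V(a)\quad\text{on }D(a,\eta\rho(a)).
\end{equation}
We may assume that $|a|\ge1$ and that $D(a,10\eta\rho(a))$ contains at most one point of $\Lambda$. Put $D=D(a,2\eta\rho(a))$. If $\dist(a,\Lambda)\ge3\eta\rho(a)$, let $H=F/E_a$. Otherwise let $H=\rho(a)F/((z-\lambda)E_a)$, where $\lambda$ is the nearest point of $\Lambda$. In both cases $H$ is holomorphic and zero-free in $D$, and $V\asymp|H|$ there. Apply (b) to the arcs $\T_s\cap D$ and $\T_{s'}\cap D$, and integrate in $s$ and $s'$. This gives
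\[
\|H\|_{L^p(D)}\|1/H\|_{L^q(D)}\lesssim\rho(a)^2 .
\]
The sub-mean value inequality for $|H|^p$ and $|H|^{-q}$ now yields \eqref{flat}.

\smallskip
\emph{Step 3: a Carleson condition.} Define $d\omega=\sum_\lambda\rho(\lambda)^{-1}\mathbf 1_{D_\lambda}\,dm$. We show that
\begin{equation}\label{linear}
\omega(D(a,\ell))\lesssim\ell\quad\text{for all discs}.
\end{equation}
If $\ell\le\eps_0\rho(a)$, this holds because the density of $\omega$ on the disc is $\lesssim1/\rho(a)$. If $\ell\ge\eps_0\rho(a)$, then $\rho\lesssim\ell$ on the disc, so for small $\eta$ every $D_\lambda$ meeting it has its centre in $D(a,2\ell)$. Discs with $\ell\gtrsim|a|$ are handled by covering dyadic annuli with smaller discs. It is thus enough to prove that
\begin{equation}\label{sumrho}
\sum_{\lambda\in D(a,\ell)}\rho(\lambda)\lesssim\ell,\qquad|a|\ge2,\quad\eps_0\rho(a)\le\ell\le|a|/20 .
\end{equation}

Write $z=e^{t+i\theta}$, $a=e^{t_0+i\theta_0}$ and $h=2\ell/|a|$. On $D(a,\ell)$ we have $|t-t_0|\le h$ and $|\theta-\theta_0|\le h$. The points $\log s_k$ divide $[t_0-2h,t_0+2h]$ into a bounded number of intervals. Let $[\alpha,\beta]\subset[\log s_{k-1},\log s_k]$ be one of them. Let $A$ be the mean of $V$ over the arc $t=t_0$, $|\theta-\theta_0|\le2h$, and put
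\[
U(t,\theta)=\log\Big|\frac{w_{n_k}F(z)}{Az^{n_k}}\Big| .
\]
For $\alpha\le t\le\beta$ we have $U=\log(V/A)+\log d_\Lambda+O(1)$. Hence \eqref{means} and Lemma \ref{sep} give
\[
\int_{|\theta-\theta_0|\le2h}|U(t,\theta)|\,d\theta\lesssim h,\qquad\alpha\le t\le\beta .
\]
Take a smooth function $0\le\chi\le1$ supported in $|\theta-\theta_0|<2h$, equal to $1$ for $|\theta-\theta_0|\le h$, with $|\chi''|\lesssim h^{-2}$. Put $\Phi=\min(t-\alpha,\beta-t)_+\,\chi(\theta)$. The distribution $\partial_t^2\Phi$ is $\chi(\theta)$ times a measure in $t$ of total variation $4$, and $|\partial_\theta^2\Phi|\lesssim1/h$. Since $\int U\chi\,d\theta$ is continuous in $t$, Green's formula applies and gives
\[
2\pi\sum_\lambda\Phi(\log|\lambda|,\arg\lambda)=\iint U\,\Delta\Phi\lesssim h .
\]
Let $\Sigma=\bigcup_k\T_{s_k}$. Summing over the intervals $[\alpha,\beta]$, we obtain
\[
\sum_{\lambda\in D(a,\ell)}\min\big(\ell,\dist(\lambda,\Sigma)\big)\lesssim\ell .
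\]
This bounds the part of \eqref{sumrho} with $\dist(\lambda,\Sigma)\ge\eta\rho(\lambda)$. Every other point lies within $\eps_0\rho(s_k)$ of one of boundedly many circles $\T_{s_k}$, and satisfies $\rho(\lambda)\asymp\rho(s_k)$. By Lemma \ref{sep}, the points near each circle contribute $\lesssim\ell$. This proves \eqref{sumrho}.

\smallskip
\emph{Step 4: the weighted Carleson condition.} We show that
\begin{equation}\label{weighted}
\int_{D(a,\ell)}V^{-q}\,d\omega\lesssim\int_{\T_{|a|}\cap D(a,\ell)}V^{-q}\,|dz|,\qquad|a|\ge1,\quad\ell\le|a|/100 .
\end{equation}
Let $\mathcal S$ consist of $|a|$ and of the $s_k$ with $|s_k-|a||\le2\ell$. It has a bounded number of elements. For $s\in\mathcal S$ put $I_s=\T_s\cap D(a,4\ell)$.

Let $z\in D(a,\ell)$ with $\delta=\dist(|z|,\mathcal S)>0$, the distance being attained at $s$. No $s_k$ lies in $(|z|-\delta,|z|+\delta)$, so Lemmas \ref{skel}(i) and \ref{local}(ii) give $\delta\lesssim\rho(z)$. By \eqref{flat}, $V\asymp V(z)$ on an arc of $\T_{|z|}$ centred at $z$ of length $\asymp\delta$. Let $J\subset I_s$ be the radial projection of this arc to $\T_s$. By \eqref{means},
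\[
V(z)^{-1}\asymp\langle V^{-1}\rangle_{J,1}\lesssim\mathcal P(V^{-1}\mathbf 1_{I_s})(z).
\]
By \eqref{linear}, Lemma \ref{carl} applies to $\omega|_{D(a,\ell)}$ with a constant weight. It bounds the left-hand side of \eqref{weighted} by a constant times $\sum_{s\in\mathcal S}\int_{I_s}V^{-q}|dz|$. Another use of \eqref{means} gives \eqref{weighted}.

Covering an annulus by boundedly many such discs, we also get
\begin{equation}\label{total}
\int_{s/4<|z|<4s}V^{-q}\,d\omega\lesssim sQ(s)^{-q}\asymp\int_{\T_s}V^{-q}\,|dz|,\qquad s\ge4 .
\end{equation}
By Proposition \ref{norm}(iii),
\begin{equation}\label{blam}
b_\lambda\asymp\frac{\sigma(\lambda)^{1/p}\rho(\lambda)}{V(\lambda)}=\frac{(1+|\lambda|)^{1/p}\rho(\lambda)^{1/q}}{V(\lambda)} .
\end{equation}
Together with \eqref{flat} and \eqref{total}, this gives
\begin{equation}\label{bsum}
\sum_{r\le|\lambda|<2r}b_\lambda^q\lesssim\big(r/Q(r)\big)^q,\qquad r\ge4 .
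\end{equation}

\smallskip
\emph{Step 5: the restriction map is bounded.} The sub-mean value inequality on the discs $D_\lambda$ gives
\[
\sum_\lambda\frac{|f(\lambda)|^p}{K(\lambda)^p}\lesssim\sum_k\int_{\Omega_k}\frac{|f|^p}{M^p}\,\frac{d\omega}{1+|z|}.
\]
Let $k\ge1$. By \eqref{gap}, the set $\Omega_k\cap\bigcup D_\lambda$ is covered by boundedly many annuli $\{r\le|z|<2r\}$. Hence, by \eqref{linear}, the measure $\mathbf 1_{\Omega_k}\,d\omega/(1+|z|)$ has bounded mass. It satisfies the hypotheses of Lemma \ref{carl} with $v=C/s$, both for $s=s_{k-1}$ and for $s=s_k$.

Write $w_{n_k}z^{-n_k}f=f_++f_-$, separating the nonnegative and the negative powers of $z$. Apply Lemma \ref{carl} to $f_+$ inside $\T_{s_k}$ and to $f_-$ outside $\T_{s_{k-1}}$. By the M.~Riesz theorem, the integral over $\Omega_k$ is
\[
\lesssim[f_+]_{s_k}^p+[f_-]_{s_{k-1}}^p\lesssim\frac{[f]_{s_k}^p}{M(s_k)^p}+\frac{[f]_{s_{k-1}}^p}{M(s_{k-1})^p}.
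\]
The term with $k=0$ is clearly $\lesssim\|f\|^p$. By Proposition \ref{norm}(ii), the whole sum is $\lesssim\|f\|^p$.

\smallskip
\emph{Step 6: interpolation.} It remains to prove that $\|f_c\|\lesssim\|c\|_{\ell^p}$, since finitely supported sequences are dense and $\F^p$ is complete. Fix $k$ and put $s=s_k$. Write $c=c'+c''$, where $c'$ is the restriction of $c$ to $\Lambda^k=\{\lambda:s/2<|\lambda|<2s\}$.

For the distant points we have $|z-\lambda|\gtrsim s+|\lambda|$ on $\T_s$. Also, $[F]_s\le M(s)[V]_s\asymp M(s)Q(s)$. For $j\ge1$, \eqref{gap} shows that $\Lambda\cap\Omega_j$ is covered by boundedly many annuli $\{r\le|z|<2r\}$ with $r\in[s_{j-1},s_j]$. The set $\Lambda\cap\Omega_0$ is finite. H\"older's inequality, \eqref{bsum} and \eqref{decay} therefore give
\begin{equation}\label{far}
\frac{[f_{c''}]_s}{M(s)}\lesssim Q(s)\sum_\lambda\frac{|c_\lambda|b_\lambda}{s+|\lambda|}\lesssim\sum_je^{-\eps|j-k|}\|c\|_{\ell^p(\Lambda\cap\Omega_j)} .
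\end{equation}

For the nearby points put
\[
G(z)=\sum_{\lambda\in\Lambda^k}\frac{c_\lambda b_\lambda}{m(D_\lambda)}\int_{D_\lambda}\frac{dm(\zeta)}{z-\zeta}.
\]
The mean of $1/(z-\zeta)$ over $D_\lambda$ equals $1/(z-\lambda)$ for $z\notin D_\lambda$, and differs from it by at most $1/|z-\lambda|$ for $z\in D_\lambda$. So $f_{c'}-FG$ vanishes outside the discs $D_\lambda$, $\lambda\in\Lambda^k$. On such a disc, \eqref{flat} and \eqref{blam} give $|f_{c'}-FG|\lesssim|c_\lambda|\sigma(\lambda)^{1/p}M$. The normalized length of $\T_s\cap D_\lambda$ is $\lesssim1/\sigma(\lambda)$. Hence
\[
[f_{c'}-FG]_s\lesssim M(s)\|c'\|_{\ell^p}.
\]
Next, $[FG]_s\lesssim M(s)s^{-1/p}\|VG\|_{L^p(\T_s)}$, and we estimate the last norm by duality. Let $\|g/V\|_{L^q(\T_s)}\le1$. By H\"older's inequality, \eqref{blam} and \eqref{flat},
\begin{align*}
\Big|\int_{\T_s}Gg\,|dz|\Big|
&\le\sum_{\lambda\in\Lambda^k}\frac{|c_\lambda|b_\lambda}{m(D_\lambda)}\int_{D_\lambda}|\mathcal Cg|\,dm\\
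&\lesssim s^{1/p}\|c'\|_{\ell^p}\Big(\int_{s/4<|z|<4s}|\mathcal Cg|^qV^{-q}\,d\omega\Big)^{1/q}.
\end{align*}
The last integral is bounded, by Lemma \ref{carl} with $v=CV^{-q}$, whose hypotheses are \eqref{weighted} and \eqref{total}. We conclude that
\begin{equation}\label{near}
[f_{c'}]_s\lesssim M(s)\|c\|_{\ell^p(\Lambda^k)} .
\end{equation}
Since $(s_k)$ is sparse, each $\lambda$ belongs to boundedly many sets $\Lambda^k$. Now \eqref{far}, \eqref{near} and Proposition \ref{norm}(ii) give $\|f_c\|\lesssim\|c\|_{\ell^p}$.

\medskip
\noindent``$\Longrightarrow$'': Let $\Lambda$ be a complete interpolating sequence. Steps 7 and 8 are valid for all $0<p\le\infty$, with the conventions $q=\infty$ for $p\le1$ and $q=1$ for $p=\infty$.

\smallskip
\emph{Step 7: the generating function.} Let $g_\lambda\in\F^p$ take the value $K(\lambda)$ at $\lambda$ and vanish on the rest of $\Lambda$. Then $\|g_\lambda\|\lesssim1$. On $D(\lambda,\eps_0\rho(\lambda))$ the function $g_\lambda/E_\lambda$ is bounded by a constant times its modulus at the centre. By Cauchy's estimate, for small $\eta$,
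\begin{equation}\label{peak}
|g_\lambda|\asymp K\quad\text{on }\overline{D}_\lambda .
\end{equation}
This proves (a).

If $f\in\F^p$ and $f(a)=0$, then $f/(z-a)$ and $zf/(z-a)$ belong to $\F^p$. Fix $\lambda_0\in\Lambda$ and put $F=(z-\lambda_0)g_{\lambda_0}$. Then $F/(z-a)\in\F^p$ for each zero $a$ of $F$. Since $\Lambda$ is a uniqueness set, $F$ has no multiple zeros and no zeros outside $\Lambda$, and
\[
g_\lambda(z)=\frac{K(\lambda)F(z)}{F'(\lambda)(z-\lambda)} .
\]
In particular, $\|f_c\|\lesssim\|c\|_{\ell^p}$.

Every $f\in\F^p$ equals $\sum_\lambda f(\lambda)g_\lambda/K(\lambda)$. For $p<\infty$ the series converges in norm. For $p=\infty$, testing on finite sums gives $\sum|g_\lambda(z)|\lesssim K(z)$. The partial sums are then bounded in $\F^\infty$ and converge pointwise to a function in $\F^\infty$ that agrees with $f$ on $\Lambda$. By duality, in all cases,
\begin{equation}\label{kernel}
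\frac{K(z)}{|F(z)|}\asymp\Big\|\Big(\frac{b_\lambda}{|z-\lambda|}\Big)_\lambda\Big\|_{\ell^q},\qquad z\notin\Lambda .
\end{equation}
Define
\[
P(a,\ell)=\Big\|\Big(\frac{b_\lambda}{\ell+|\lambda-a|}\Big)_\lambda\Big\|_{\ell^q},\qquad P(r)=P(0,r).
\]
We claim that
\begin{equation}\label{VP}
\frac{\sigma(z)^{1/p}}{V(z)}\asymp P(z,\rho(z))\quad(z\in\C),\qquad b_\lambda\asymp\rho(\lambda)P(\lambda,\rho(\lambda))\quad(\lambda\in\Lambda).
\end{equation}
Outside the discs $D_\lambda$ we have $\dist(z,\Lambda)\gtrsim\rho(z)$, and the first relation is \eqref{kernel}. On $\overline{D}_\lambda$ its left-hand side is $\asymp b_\lambda/\rho(\lambda)$ by \eqref{peak}, and its right-hand side is essentially constant. The two sides are comparable on the boundary, so \eqref{VP} follows.

\smallskip
\emph{Step 8: a two-weight inequality.} Let $\tau$ be a positive measure such that $\|f\|_{L^p(\tau)}\lesssim\|f\|$ on $\F^p$. Then, for all $a\in\C$ and $\ell>0$,
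\begin{equation}\label{comm}
P(a,\ell)\,\Big\|\frac{\ell\,F(z)}{\ell+|z-a|}\Big\|_{L^p(\tau)}\lesssim1 .
\end{equation}
We use a commutator argument known from the two-weight theory of the Hilbert transform; compare \cite{LT}. Let $(x_\lambda)$ be finitely supported and nonnegative, with $\|x\|_{\ell^p}\le1$. Put $c_\lambda=x_\lambda/(\ell+|\lambda-a|)$ and $\tilde c_\lambda=(\lambda-a)c_\lambda$. Then
\[
F(z)\sum_\lambda c_\lambda b_\lambda=(z-a)f_c(z)-f_{\tilde c}(z),\qquad\|f_c\|\lesssim1/\ell,\quad\|f_{\tilde c}\|\lesssim1 .
\]
Multiply the identity by $\ell/(\ell+|z-a|)$, take the norm in $L^p(\tau)$, and take the supremum over $x$. This gives \eqref{comm}.

\smallskip
\emph{Step 9: proof of (b).} Now $1<p<\infty$. Since $V\asymp1$ on compact sets, we may assume $s,s'\ge1$. Let $\ell=\diam(I\cup I')$ and $a\in I$. If $\ell\le\eps_0\rho(a)$, then $V$ is essentially constant on $I\cup I'$ by \eqref{VP}, and (b) is clear.

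Otherwise $\rho\lesssim\ell$ on both arcs. Enlarging $I$, which changes $\ell$ by a bounded factor, we may assume $|I|\ge\rho(s)$. Divide $I$ into arcs of length $\asymp\rho(s)$. On each of them $V$ is essentially constant, and $d_\Lambda\gtrsim1$ on half of it by Lemma \ref{sep}. By Proposition \ref{norm}(i), inequality \eqref{comm} applies to the measure $|dz|/(sM(s)^p)$ on $\T_s$. Thus
\begin{equation}\label{b1}
\|V\|_{L^p(I)}\lesssim\frac{\|F\|_{L^p(I)}}{M(s)}\lesssim\frac{s^{1/p}}{P(a,\ell)} .
\end{equation}
On the other hand, by \eqref{VP},
\begin{equation}\label{b2}
\int_{I'}V^{-q}|dz|\asymp s^{-q/p}\sum_\lambda b_\lambda^q\int_{I'}\frac{\rho(s')^{q-1}\,|dz|}{(\rho(s')+|z-\lambda|)^q}\lesssim s^{-q/p}\ell^qP(a,\ell)^q .
\end{equation}
Indeed, the inner integral is always $\lesssim1$ because $q>1$, and it is $\lesssim\ell^q/|\lambda-a|^q$ when $|\lambda-a|\ge2\ell$. Estimates \eqref{b1} and \eqref{b2} prove (b).

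For $I=I'=\T_s$ they give $\langle V\rangle_{\T_s,p}\lesssim1/P(s)\lesssim\langle V\rangle_{\T_s,-q}$. By Lemma \ref{sep},
\begin{equation}\label{QP}
Q(s)\asymp1/P(s),\qquad s\ge1 .
\end{equation}

\smallskip
\emph{Step 10: proof of (c).} This step is valid for any $p<\infty$ for which \eqref{QP} holds. The function $P(r)$ is nonincreasing and $rP(r)$ is nondecreasing. So \eqref{QP} gives
\begin{equation}\label{mono}
1\lesssim Q(R)/Q(r)\lesssim R/r,\qquad1\le r<R .
\end{equation}
By Proposition \ref{norm}(ii), we may apply \eqref{comm} with $a=0$ and $\ell=t\ge1$ to the measure equal to $|dz|/(s_kM(s_k)^p)$ on each $\T_{s_k}$. Since $[F]_s\gtrsim M(s)Q(s)$ by \eqref{jensen}, we obtain
\[
\sum_k\Big(\frac t{t+s_k}\cdot\frac{Q(s_k)}{Q(t)}\Big)^p\lesssim1 .
\]
Keep only the terms with $r\le s_k<R$. Taking $t=R$ and then $t=r$, and using \eqref{mono}, we get
\[
\kappa^*(r,R)\Big(\frac{Q(r)}{Q(R)}\Big)^p\lesssim1,\qquad
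\kappa^*(r,R)\Big(\frac{Q(R)/R}{Q(r)/r}\Big)^p\lesssim1 .
\]
Hence there is $N_0$ such that $\kappa^*(r,R)\ge N_0$ implies $2\le Q(R)/Q(r)\le R/(2r)$. Divide a general interval $[r,R)$ into $\lfloor\kappa^*(r,R)/N_0\rfloor$ intervals, each containing at least $N_0$ of the $s_k$, and multiply the estimates. If $\kappa^*(r,R)<N_0$, use \eqref{mono}. This proves \eqref{cstar}.\qed

\begin{rem}\label{product}
Assume (a)--(c). By Step 6, $F/(z-\lambda)\in\F^p$, so $F$ is unique up to a constant factor. Since $(s_k)$ is sparse, Lemmas \ref{skel}(i) and \ref{local}(ii) provide radii $T_j\to\infty$ with $\sigma(T_j)$ bounded. For any such radii,
\[
F(z)=\mathrm{const}\cdot\lim_{j\to\infty}\prod_{|\lambda|<T_j}(1-z/\lambda),
\]
with the factor $z$ for $\lambda=0$. Indeed, the annulus $||z|-T_j|\le\eps_0\rho(T_j)$ contains boundedly many points of $\Lambda$. So it contains an annulus of width $\asymp T_j$ on which $d_\Lambda\asymp1$. There $|F(z)/z^{\nu(T_j)}|$ is essentially constant, by \eqref{flat}. Hence $F'/F-\nu(T_j)/z=O(1/T_j)$ on its middle circle. Cauchy's formula on this circle shows that $F'/F-\sum_{|\lambda|<T_j}(z-\lambda)^{-1}\to0$ locally uniformly.
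\end{rem}

\section{Complete interpolating sequences in small spaces}\label{sec4}

In this section we prove Theorem \ref{small}. Let $\F^p$ be small, $0<p\le\infty$. Then $\sigma\asymp1$, $\rho\asymp1+|z|$ and $K\asymp M$. Thus condition (a) is $\rho$-separation, and it implies that the nonzero moduli $|\lambda_n|$ form a sparse sequence. By Lemma \ref{skel}(ii), $n_{k+1}-n_k\le2\sigma(s_k)\lesssim1$. So \eqref{order} gives
\begin{equation}\label{knu}
\kappa^*(r,R)+1\asymp\nu(R)-\nu(r)+1 .
\end{equation}

\begin{prop}\label{smallc}
In a small space, $\Lambda$ is complete interpolating if and only if it is $\rho$-separated and satisfies \eqref{cstar}.
\end{prop}

\begin{proof}
Assume separation and \eqref{cstar}, and let $F$ be the canonical product of genus zero with zero set $\Lambda$. By Lemma \ref{prod}, $V\asymp Q$, so $b_\lambda\asymp(1+|\lambda|)/Q(|\lambda|)$. By Step 1, $\Lambda$ is a uniqueness set and $(s_k)$ is sparse. By \eqref{gap} and separation, each $\Omega_j$ contains boundedly many points of $\Lambda$.

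Let $\lambda\in\Omega_j$. The sub-mean value inequality and \eqref{conv} give
\[
\frac{|f(\lambda)|}{M(\lambda)}\lesssim\max_{|k-j|\le L}\frac{[f]_{s_k}}{M(s_k)}
\]
with a fixed $L$. Hence the restriction map is bounded. For $z\in\T_{s_k}$ we have $d_\Lambda(z)/|z-\lambda|\lesssim1/(s_k+|\lambda|)$. So, by \eqref{decay},
\[
\frac{|F(z)|\,b_\lambda}{M(z)\,|z-\lambda|}\lesssim e^{-\eps|j-k|}.
\]
The matrix $(e^{-\eps|j-k|})$ is bounded on $\ell^p$ for every $0<p\le\infty$. Thus $\|f_c\|\lesssim\|c\|_{\ell^p}$ by Proposition \ref{norm}(ii). A normal family argument gives interpolation of arbitrary data.

Conversely, let $\Lambda$ be complete interpolating. It is separated by Step 7. For $|z|\ge1$, \eqref{VP} now reads $V(z)\asymp1/P(|z|)$. So \eqref{QP} and \eqref{mono} hold. For $p<\infty$, Step 10 gives \eqref{cstar}.

Let $p=\infty$. By \eqref{VP}, $b_\lambda\asymp(1+|\lambda|)/Q(|\lambda|)$, and \eqref{QP} becomes
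\[
\sum_\lambda\frac{1+|\lambda|}{t+|\lambda|}\cdot\frac{Q(t)}{Q(|\lambda|)}\asymp1,\qquad t\ge1 .
\]
Keep the $N=n_\Lambda(R)-n_\Lambda(r)$ terms with $r<|\lambda|\le R$. Taking $t=r$ and $t=R$, and using \eqref{mono}, we get
\[
N\frac{Q(r)}{Q(R)}\lesssim1,\qquad N\frac{Q(R)/R}{Q(r)/r}\lesssim1 .
\]
The iteration in Step 10 gives \eqref{cstar} with $N$ in place of $\kappa^*$. By \eqref{mono}, $\int_r^{2r}(n_\Lambda-\nu)\,dt/t=O(1)$. Both counting functions vary by $O(1)$ on $[r,2r]$, so $n_\Lambda-\nu$ is bounded. Now \eqref{knu} gives \eqref{cstar}.
\end{proof}

It remains to rewrite \eqref{cstar} in terms of the numbers $\delta_n$.

\begin{lem}\label{stair}
Let $(x_k)$ and $(y_k)$ be nondecreasing sequences tending to infinity, with counting functions $X$ and $Y$. Then, with empty sums allowed,
\[
\sup_{a\le b}\int_a^b(Y-X)\,dt=\sup_{n,l}\sum_{k=n}^l(x_k-y_k).
\]
\end{lem}

\begin{proof}
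Let $\Pi$ be the nearest point projection onto $[a,b]$. The integral equals $\sum_k(\Pi(x_k)-\Pi(y_k))$.

Given $a$ and $b$, let $n$ and $l$ be the first and last indices with a positive term, if there are any. For $n\le k\le l$ we have $x_k>a$ and $y_k<b$, so $\Pi(x_k)-\Pi(y_k)\le x_k-y_k$. This proves ``$\le$''.

Given $n\le l$, we may discard nonpositive terms at the ends and assume that $x_n>y_n$ and $x_l>y_l$. Take $a=y_n$ and $b=x_l$. The terms with $n\le k\le l$ then equal $x_k-y_k$, and all the others are nonnegative. This proves ``$\ge$''.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Assume (a). Since $(r_n)$ is sparse, for $0<\eps\le1$ we have
\[
\int_r^R\big(\nu(te^{\pm\eps})-\nu(t)\big)\frac{dt}t=\pm\eps\big(\nu(R)-\nu(r)\big)+O(1).
\]
By \eqref{knu}, condition \eqref{cstar} therefore means that, for some $\eps\in(0,1]$, the integrals
\[
\int_r^R\big(\nu(te^\eps)-n_\Lambda(t)\big)\frac{dt}t,\qquad
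\int_r^R\big(n_\Lambda(t)-1-\nu(te^{-\eps})\big)\frac{dt}t
\]
are bounded above. Apply Lemma \ref{stair}, with $k\ge1$, first to $x_k=\log|\lambda_k|$ and $y_k=\log r_{k+1}-\eps$, and then to $x_k=\log r_k+\eps$ and $y_k=\log|\lambda_k|$. We have $\log(r_{k+1}/|\lambda_k|)=h_k-\delta_k$ and $\log(|\lambda_k|/r_k)=h_k+\delta_k$. So \eqref{cstar} is equivalent to the existence of $\eps>0$ and $C$ such that, for both signs,
\begin{equation}\label{sums}
\sum_{k=n}^l(h_k\pm\delta_k-\eps)\ge-C,\qquad1\le n\le l .
\end{equation}
Taking $l=n$ gives (b), and taking $l-n$ large gives (c). Conversely, assume (b) and (c). Split the sum into blocks of length $N$, apply (c) to the blocks with large indices, and apply (b) to the boundedly many remaining terms. This gives \eqref{sums}. Proposition \ref{smallc} completes the proof.
\end{proof}

\section{Proof of the existence results}\label{sec5}

\subsection{Theorem \ref{exist} for $1<p<\infty$}
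Condition (c) of Theorem \ref{main} with $R=2r$ shows that (i) implies (ii). If (ii) holds, then $(s_k)$ is sparse by Lemma \ref{skel}(iii), and Proposition \ref{norm}(ii) gives (iii). For any admissible measure, $M(R)^p\mu(\T_R)\le1$. So the measure appearing in (iii) satisfies (ii). Since (i) does not change when the norm is replaced by an equivalent one, it remains to prove that (ii) implies (i). We use regular polygons, as in the example of \cite{BBB}.

Put $N_k=n_{k+1}-n_k$, and define $R_k$ by $R_k^{N_k}=w_{n_{k+1}}/w_{n_k}$. Then $u_{n_{k+1}}(r)/u_{n_k}(r)=(r/R_k)^{N_k}$. By \eqref{order} and the definition of $n_{k+1}$, we have $s_{k-1}<R_k\le s_k$. By Lemma \ref{skel}(i),
\begin{equation}\label{polygon}
M(r)\asymp\max_k\frac{r^{n_k}}{w_{n_k}}=\frac1{w_0}\prod_k\max(1,r/R_k)^{N_k}.
\end{equation}
By (ii), there is an integer $B$ such that every interval $[r,er]$ contains at most $B$ of the $R_k$. Put $\eps=1/(10B)$. We choose $\eps_k\in[\eps,2\eps]$ so that the radii $a_k=R_ke^{-\eps_k/N_k}$ satisfy
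\begin{equation}\label{apart}
|\log(a_j/a_k)|\ge\frac\eps{2BN_k},\qquad j\ne k .
\end{equation}
To do so, join $k$ and $k+1$ whenever $\log(R_{k+1}/R_k)\le4\eps$. The resulting clusters have at most $B$ elements, and \eqref{apart} is automatic for indices in different clusters. Within a cluster, choose the $a_k$ in order of nonincreasing $N_k$. The number $\log a_k$ ranges over an interval of length $\eps/N_k$. It can therefore be kept at distance $\eps/(2BN_k)$ from the fewer than $B$ values already chosen.

Let $\Lambda$ be the zero set of $F(z)=\prod_k(1-(z/a_k)^{N_k})$. By \eqref{polygon},
\[
\log Q(r)=\sum_{R_k<r}\eps_k+O(1).
\]
Hence
\[
\eps\kappa^*(r,R)-C\le\log\frac{Q(R)}{Q(r)}\le2\eps\kappa^*(r,R)+C .
\]
Since $\kappa^*(r,R)\le B\log(R/r)+C$ and $3\eps B<1$, condition \eqref{cstar} holds.

Next we show that $\sigma(a_k)\asymp N_k$. We have $M(r)Q(r)\asymp\prod_j\max(1,r/a_j)^{N_j}$, and $Q$ is essentially constant on intervals $[r,2r]$. So, for $0<h\le1$,
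\[
\Theta(a_k,h)=\sum_jN_j\big(h-|\log(a_j/a_k)|\big)_++O(1).
\]
For $h=\eps/(2BN_k)$ the sum is at most $1$ by \eqref{apart}. Thus $\sigma(a_k)\lesssim N_k$ by Lemma \ref{local}(ii). For $h=1/(10\sigma(a_k))$ the left-hand side is bounded, so $N_k\lesssim\sigma(a_k)$.

It follows from this and \eqref{apart} that $\Lambda$ is $\rho$-separated. Lemma \ref{prod} gives $V\asymp Q$, which implies (b). By Theorem \ref{main}, $\Lambda$ is complete interpolating.\qed

\subsection{Theorem \ref{exist} for $p\le1$ and $p=\infty$}
Suppose that the space is small, and choose $N\ge2$ such that $r_{n+N}\ge2r_n$ for all $n$. Then $\lambda_0=0$, $\lambda_n=\gamma_ne^{2\pi in/N}$ satisfies the conditions of Theorem \ref{small}.

For the converse we need a density property, valid for all $p$.

\begin{lem}\label{dense}
If $\Lambda$ is complete interpolating for $\F^p$, $0<p\le\infty$, then there is $A$ such that $\dist(a,\Lambda)\le A\rho(a)$ for all $a\in\C$.
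\end{lem}

\begin{proof}
Since $\dist(a,\Lambda)\lesssim1+|a|$, we may assume that $\sigma(a)$ is large. Let $\ell=\dist(a,\Lambda)>0$. By \eqref{kernel}, $K/|F|$ is essentially constant on $D(a,\ell/2)$. Let $f_a$ be as in Proposition \ref{norm}(iv). On this disc $f_a/F$ is holomorphic, and
\[
|f_a/F|\le\|f_a\|K/|F|\lesssim|f_a(a)/F(a)| .
\]
By Cauchy's estimate, $f_a$ has no zeros in $D(a,c\ell)$ for some fixed $c>0$. Hence $\ell\lesssim\rho(a)$.
\end{proof}

Let $p\le1$ or $p=\infty$. Suppose that $\Lambda$ is complete interpolating and that $\sigma$ is unbounded. We obtain a contradiction from a logarithmic divergence, as in \cite{BL}.

There are radii $s$ with $\sigma(s)$ arbitrarily large such that $\rho\ge\rho(s)/2$ on the annulus $||z|-s|\le A\rho(s)$. To see this, start from any $s$ with $\sigma(s)\ge4A$. Whenever the property fails, pass to a radius in the annulus at which $\rho$ is less than half as large. The total displacement is at most $2A\rho(s)\le(1+s)/2$. So the process stops, and it stops at a radius where $\sigma$ is at least half of its initial value.

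Fix such an $s$, write $\rho=\rho(s)$ and $\sigma=\sigma(s)$, and let $\Lambda'$ be the part of $\Lambda$ in this annulus. Then $\rho(\lambda)\asymp\rho$ on $\Lambda'$. By Lemma \ref{dense}, every point of $\T_s$ lies within $A\rho$ of $\Lambda'$. Therefore
\begin{equation}\label{logdiv}
\sum_{\lambda'\in\Lambda'}\frac\rho{\rho+|\lambda-\lambda'|}\gtrsim\log\sigma,\qquad\lambda\in\Lambda'.
\end{equation}

If $p=\infty$, take $\lambda\in\Lambda'$ with the smallest $b_\lambda$. Then \eqref{VP} and \eqref{logdiv} give $b_\lambda\gtrsim b_\lambda\log\sigma$, which is impossible for large $\sigma$.

If $p\le1$, take $\lambda\in\Lambda'$ with the largest $b_\lambda$. For $\lambda'\in\Lambda'$ and $z\in D_{\lambda'}$, \eqref{peak} gives
\[
|g_\lambda(z)|=|g_{\lambda'}(z)|\,\frac{b_\lambda|z-\lambda'|}{b_{\lambda'}|z-\lambda|}\gtrsim\sigma^{1/p}M(z)\,\frac{|z-\lambda'|}{\rho+|\lambda-\lambda'|}.
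\]
By \eqref{logdiv}, the integral of $|g_\lambda/M|^p$ over the union of these discs is $\gtrsim\sigma\rho^2\log\sigma$. But the discs lie in an annulus of width $\lesssim\rho$ around $\T_s$. By Proposition \ref{norm}(i), the integral is $\lesssim s\rho\asymp\sigma\rho^2$. This is again a contradiction.\qed

\subsection{Proof of Corollary \ref{subh}}
The function $\psi(t)=\varphi(e^t)-2t/p$ is convex, and $w_n$ is a constant multiple of the norm of $e^{nt-\psi(t)}$ in $L^p(\mathbb R)$. For $n\ge1$ let $t_n$ be a point where $nt-\psi(t)$ is maximal. Condition \eqref{riesz} says that $\psi'(t+1)-\psi'(t)$ is bounded, that is, that $(e^{t_n})$ is sparse.

For $t\ge t_{n+1}$, the derivative of $nt-\psi(t)$ is at most $-1$. So $w_n$ is comparable to the norm over $t\le t_{n+1}+1$, which is $\lesssim e^{t_{n+1}}w_{n-1}$. In the same way, $w_{n-1}$ is comparable to the norm of $e^{(n-1)t-\psi(t)}$ over $t\ge t_{n-2}-1$, which is $\lesssim e^{-t_{n-2}}w_n$. Thus
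\[
t_{n-2}-C\le\log r_n\le t_{n+1}+C,\qquad n\ge3 .
\]
It follows that the space is small if and only if \eqref{riesz} holds. By Theorems \ref{small} and \ref{exist}, it remains to show that, for $1<p<\infty$, condition (ii) of Theorem \ref{exist} fails when \eqref{riesz} fails.

Let $h(t)$ be the largest $h\in(0,1]$ such that
\[
\psi(t+h)+\psi(t-h)-2\psi(t)=\int\big(h-|x-t|\big)_+\,d\psi'(x)\le4 .
\]
The integral form shows that $h(t)$ is $1$-Lipschitz. If \eqref{riesz} fails, then $\liminf_{t\to\infty}h(t)=0$.

Let $t$ be large with $h=h(t)<1$, so that equality holds above. Let $n\ge0$ be an integer nearest to $(\psi(t+h)-\psi(t-h))/(2h)$. The convex function $\chi(x)=\psi(t+x)-\psi(t)-nx$ vanishes at $0$, and $\chi(\pm h)\in[3/2,5/2]$. Hence $\chi(x)\ge|x|/h-4$ for all $x$. This gives $w_n^p\lesssim h\,e^{p(nt-\psi(t))}$, and so $M(e^t)^pe^{-p\psi(t)}\gtrsim1/h(t)$. For large $t$ with $h(t)<1/2$ we obtain
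\[
\kappa(e^t,e^{t+1/2})=2\pi\int_t^{t+1/2}M(e^x)^pe^{-p\psi(x)}\,dx\gtrsim\int_0^{1/2}\frac{dx}{h(t)+x}.
\]
The right-hand side is unbounded.\qed

\section{Examples}\label{sec6}

\begin{exam}\label{exlog}
Let $\varphi=\alpha(\log^+r)^2$. A Gaussian integral, or a maximization when $p=\infty$, gives
\[
\log w_n=\frac{(n+2/p)^2}{4\alpha}+\mathrm{const}+o(1).
\]
Hence
\[
\log\gamma_n=\frac{n+2/p}{2\alpha}+o(1),\qquad h_n=\frac1{4\alpha}+o(1).
\]
Theorem \ref{small} requires separation, boundedness of $(\delta_n)$, and $\limsup_n\frac1N|\sum_{k=n+1}^{n+N}\delta_k|<\frac1{4\alpha}$ for some $N$. After increasing $N$, the upper limit may be replaced by a supremum. For $p=2$ this is \cite[Theorem 1.1]{BDHK}, and the case $p=\infty$ gives \cite[Theorem 1.2]{BDHK}.
\end{exam}

\begin{exam}\label{exKO}
Let $p=2$ and $\varphi=(\log^+r)^{1+\beta}$ with $0<\beta<1$. Put $y_x=((x+1)/(1+\beta))^{1/\beta}$. The moment asymptotics in \cite[Lemma 3.1]{BBB} give $\log r_n=\int_{n-1}^ny_x\,dx+O(1)$. Thus $y_n-\log r_n\to\infty$ and $\log r_{n+1}-y_n\to\infty$.

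For this weight, the criterion stated in the arXiv versions of \cite[Theorem 1.1]{KO1} and \cite[Theorem 1.1]{KO2} differs from Theorem \ref{small}. It consists of separation, the bound $\log|\lambda_n|-y_n=O(y_{n+1}-y_n)$, and the condition
\[
\limsup_{n\to\infty}\frac1{y_{n+N}-y_n}\Big|\sum_{k=n+1}^{n+N}\big(\log|\lambda_k|-y_k\big)\Big|<\frac12\quad\text{for some }N .
\]
These conditions are not sufficient. In the sequence $(e^{y_n})$, replace $e^{y_{n+1}}$ by $-e^{y_n}$ for $n=2^j$, $j\ge2$. The first two conditions hold, and the upper limit equals $1/N$. However, $\sum_{k\ne n}u_k(e^{y_n})\to0$. So the normalized kernels at $e^{y_n}$ and $-e^{y_n}$ are both asymptotic to unimodular multiples of $z^n/w_n$, and the system is not a Riesz sequence. This sequence violates condition (b) of Theorem \ref{small}.
\end{exam}

\begin{exam}\label{exbig}
Let $N_k\to\infty$ be arbitrary positive integers, and put
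\[
M_0(r)=\prod_{k\ge1}\max(1,2^{-k}r)^{N_k},\qquad\|f\|^p=\sum_{k\ge1}\frac{[f]_{2^k}^p}{M_0(2^k)^p}.
\]
For $N_1+\dots+N_{k-1}\le n\le N_1+\dots+N_k$, summing geometric series gives $w_n\asymp2^{kn}/M_0(2^k)$. Hence $M\asymp M_0$ and $\sigma(2^k)\gtrsim N_k$. The space is not small, and $M$ may grow arbitrarily fast. By Theorem \ref{exist}, it has complete interpolating sequences when $1<p<\infty$, and none when $p\le1$.

Let $1<p<\infty$, and take a complete interpolating sequence. Replace each of its points $re^{i\theta}$, $0\le\theta<2\pi$, by $re^{i\theta/2}$. Conditions (a) and (c) of Theorem \ref{main} are preserved. The new sequence lies in the closed upper half-plane, so it violates Lemma \ref{dense} at the points $-i2^k$. Thus condition (b) cannot be omitted. In contrast with small spaces, the arguments of the points matter here.
\end{exam}

\end{document}
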